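# A short proof of the size theorem for weakly $r$-separated collections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilov, Karzanov and Koshevoy proved that, for odd $r$, the largest weakly $r$-separated and the largest strongly $r$-separated families of subsets of $[n]$ have the same size. Their proof uses tilings of cyclic zonotopes. We give a self-contained proof, about a page long, by counting the branch points of a prefix tree. We also give a short proof of their flip theorem, and we determine the maximum size of a family of sets of fixed cardinality.

## 1. Introduction

We identify a subset of $[n]=\{1,\dots,n\}$ with its indicator vector, written as a binary word $x$. The number of ones in $x$ is its *weight* $|x|$. An *alternation of length $\ell$* in a real vector is a subsequence of $\ell$ nonzero entries whose signs alternate.

Let $r\ge1$ be odd. Two sets $x,y\in\{0,1\}^n$ are

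- *(strongly) $r$-separated* if the vector $x-y$ has no alternation of length $r+2$;
- *weakly $r$-separated* if $x-y$ has no alternation of length $r+3$ and, whenever it has one of length $r+2$, the set containing the two end positions of that alternation is no larger than the other set.

These are the definitions of [DKK], where the set containing the two end positions is said to *surround* the other. A family has either property if all its pairs do. Let $s_{n,r}$ and $w_{n,r}$ be the maximum sizes of an $r$-separated and a weakly $r$-separated family of subsets of $[n]$. Clearly $s_{n,r}\le w_{n,r}$.

**Theorem 1.** *For every odd $r\ge 1$ and every $n$,*
$$w_{n,r}=s_{n,r}=\sum_{j=0}^{r+1}\binom nj .$$

### Previous work

Leclerc and Zelevinsky [LZ] proved the case $r=1$. Yoo [Y] gave an elementary treatment of that case using lattice paths. Galashin and Postnikov [GP] determined $s_{n,r}$. The equality $w_{n,r}=s_{n,r}$ for all odd $r$ is the main theorem of Danilov, Karzanov and Koshevoy [DKK, Theorem 1.1], and theirs is the only proof I know.

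That proof is an induction on $n$ and $r$, with [LZ] as a base case. It reduces the theorem to bounding certain families of fixed weight. Each such family is enlarged by vertices from the front and rear sides of a cyclic zonotope, and the enlarged family is shown to be weakly $(r-2)$-separated. The resulting bound is compared with one level of a zonotopal tiling, using a system of paths ("bead-threads") through the tiling. The levels are then summed using the correspondence between tilings and separated families from [GP].

### What is new

The proof in Section 2 uses no geometry and assumes none of the results above, not even the case $r=1$. Its main point is that the fixed-weight problem has a recursion of its own. For words with $a$ ones and $b$ zeros, the branch points of the prefix tree split into $ab$ fixed-weight families, each with $r$ lowered by two. This gives an explicit sharp bound by induction on $r$ alone. One more use of the same count gives Theorem 1.

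Two ingredients have precedents. Lemma 2 extends Claim 1 of [DKK, Section 4] from the last coordinate to every coordinate; for $r=1$ see also the proof of [Y, Lemma 3.2]. The extra coordinate introduced below is a compressed form of the padding in [OPS, Section 12].

Sections 3 and 4 are not needed for Theorem 1. Section 3 replaces the long case analysis for the flip theorem [DKK, Theorems 1.2 and 5.1] by a two-case argument. Section 4 deduces a formula conjectured by McMahon and Williams [MW].

## 2. Proof of Theorem 1

Write $r=2k-1$. For a binary word $x=x_1\cdots x_n$, put
$$\hat x=(x_1,\dots,x_n,-|x|).$$
The entries of $\hat x$ sum to zero. For $k\ge0$, call a family $F$ of binary words of a common length **$k$-good** if no difference $\hat x-\hat y$ with $x,y\in F$ has an alternation of length $2k+2$.

For $k\ge1$, *$k$-good means exactly weakly $(2k-1)$-separated.* Indeed, the last entry of $\hat x-\hat y$ is $|y|-|x|$. So $\hat x-\hat y$ has an alternation of length $2k+2$ if and only if $x-y$ has either one of length $2k+2$, or one of length $2k+1$ that ends at an element of the strictly larger set.

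A $0$-good family has at most one member, because a nonzero vector with sum zero has entries of both signs.

### Forks

A **fork** of $F$ is a word $u$, possibly empty, such that both $u0$ and $u1$ are prefixes of members of $F$. Let $F_{a,b}$ be the set of forks with $a$ ones and $b$ zeros.

If $F$ is nonempty, the prefixes of its members form a rooted tree in which each node has at most two children. The leaves are the members of $F$, and the nodes with two children are the forks. Such a tree has one more leaf than it has forks, so
$$|F|=1+\sum_{a,b\ge 0}|F_{a,b}|. \tag{1}$$

**Lemma 2.** *If $F$ is $k$-good and $k\ge1$, then each $F_{a,b}$ is $(k-1)$-good.*

*Proof.* Suppose that $u,v\in F_{a,b}$ and that $\hat u-\hat v$ has an alternation of length $2k$. Since $|u|=|v|$, this alternation lies in $u-v$. Exchanging $u$ and $v$ if necessary, assume that its last entry is positive.

Choose $x\in F$ beginning with $u0$ and $y\in F$ beginning with $v1$. Then $\hat x-\hat y$ begins with $(u-v,\,-1)$. These entries sum to $-1$ and the whole vector sums to $0$, so some later entry is positive. The entry $-1$ and this positive entry extend the alternation to length $2k+2$, a contradiction. ∎

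**Lemma 3.** *If $F$ is $k$-good and each member has $a$ ones and $b$ zeros, then*
$$|F|\le\sum_{t=0}^{k}\binom at\binom bt .$$

*Proof.* We use induction on $k$. The case $k=0$ was noted above. Let $k\ge1$. A fork can be continued by either letter, so it has fewer than $a$ ones and fewer than $b$ zeros. By (1), Lemma 2 and the induction hypothesis,
$$|F|\le 1+\sum_{t=0}^{k-1}\ \sum_{i=0}^{a-1}\sum_{j=0}^{b-1}\binom it\binom jt
=1+\sum_{t=0}^{k-1}\binom a{t+1}\binom b{t+1}. \qquad ∎$$

### The upper bound

Let $F\subseteq\{0,1\}^n$ be $k$-good, with $k\ge 1$. Its forks have length less than $n$. By (1) and the two lemmas,
$$|F|\le 1+\sum_{t=0}^{k-1}\ \sum_{a+b<n}\binom at\binom bt
=1+\sum_{t=0}^{k-1}\binom{n+1}{2t+2}
=\sum_{j=0}^{2k}\binom nj .$$
The first equality counts the $(2t+2)$-element subsets of $\{0,\dots,n\}$ according to their two middle elements $a<n-b$. The second is Pascal's rule.

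### The lower bound

We use the standard example. Take all $x\in\{0,1\}^n$ such that the word $0x$ changes letter at most $2k$ times. Choosing the positions of the changes shows that there are $\sum_{j=0}^{2k}\binom nj$ such words.

An alternation of length $2k+1$ in $x-y$ would give $x$ or $y$ the subsequence $1010\cdots1$ of length $2k+1$. Then $0x$ or $0y$ would change letter at least $2k+1$ times. So this family is $(2k-1)$-separated, and
$$\sum_{j=0}^{2k}\binom nj\le s_{n,r}\le w_{n,r}\le\sum_{j=0}^{2k}\binom nj .$$
This proves Theorem 1. ∎

## 3. The flip theorem

Again let $r=2k-1\ge1$. Take elements $q_0<p_1<q_1<\dots<p_k<q_k$ of $[n]$, and put $P=\{p_1,\dots,p_k\}$ and $Q=\{q_0,\dots,q_k\}$. Let $X\subseteq[n]\setminus(P\cup Q)$, and put $U=X\cup P$ and $V=X\cup Q$. Define
$$\begin{aligned}
N(U)&=\{U\cup\{q\}:q\in Q\}\ \cup\ \{(U\setminus\{p\})\cup\{q\}:p\in P,\ q\in Q\},\\
N(V)&=\{V\setminus\{q\}:q\in Q\}\ \cup\ \{(V\setminus\{q\})\cup\{p\}:p\in P,\ q\in Q\}.
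\end{aligned}$$

**Theorem 4** ([DKK, Theorem 5.1]). *If a set $Y\ne V$ is weakly $r$-separated from every member of $N(U)$, then it is weakly $r$-separated from $U$. The same holds with $U$ and $V$ exchanged.*

It follows that a weakly $r$-separated family containing $V$ and all of $N(U)$ stays weakly $r$-separated when $V$ is replaced by $U$, and symmetrically. This implies [DKK, Theorem 1.2], which requires the presence of a larger collection of witnesses: all $X\cup S$ with $S\subset P\cup Q$, $S\ne P,Q$ and $k\le|S|\le k+1$.

Place the positions $1,\dots,n+1$ on a circle. Say that two disjoint $(k+1)$-element sets $I,J$ of positions *interlace* if their elements alternate around the circle. Call $z\in\mathbb Z^{n+1}$ *bad* if it has an alternation of length $2k+2$. Equivalently, $z$ is positive on $I$ and negative on $J$ for some interlacing $I,J$. We use one observation:

> $(*)$ If $I,J$ interlace, then any position outside $I\cup J$ lies between two cyclically consecutive elements of $I\cup J$, one from each set. It can replace either of them, and the sets still interlace.

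Write $e_i$ for the unit vectors, $\mathbf 1_I$ for indicator vectors, and $z^+,z^-$ for the positive and negative parts of $z$, so that $z=z^+-z^-$.

**Lemma 5.** *Let $Q,R$ be any interlacing sets. Let $z\ne\mathbf 1_Q-\mathbf 1_R$ be a bad vector with sum zero. Then $z-e_q+e_p$ is bad for some $q\in Q$ and $p\in R$.*

*Proof.* Choose interlacing $I,J$ with $z$ positive on $I$ and negative on $J$.

*Case 1: $z^+\ne\mathbf 1_Q$ and $z^-\ne\mathbf 1_R$.* We first arrange that $z-e_q$ is positive on $I$ for some $q\in Q$. Any $q\in Q$ with $q\notin I$ or $z_q\ge2$ will do. If there is none, then $I=Q$ and $z$ equals $1$ on $Q$, so $z_c>0$ for some $c\notin Q$. Use $(*)$ to put $c$ into $I$, and let $q$ be the element it replaces.

In the same way, without changing $I$, arrange that $z+e_p$ is negative on $J$ for some $p\in R$. Then $z-e_q+e_p$ is positive on $I$ and negative on $J$.

*Case 2: $z^+=\mathbf 1_Q$ or $z^-=\mathbf 1_R$.* By the symmetry $(z,Q,R)\mapsto(-z,R,Q)$, assume that $z^-=\mathbf 1_R$. Then $J=R$. Since $z$ has sum zero, $z=\mathbf 1_I-\mathbf 1_R$, and hence $I\ne Q$. Take $q\in Q\setminus I$. By $(*)$, there is $p\in R$ such that $I$ and $J'=(R\setminus\{p\})\cup\{q\}$ interlace. So $z-e_q+e_p=\mathbf 1_I-\mathbf 1_{J'}$ is bad. ∎

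*Proof of Theorem 4.* Put $R=P\cup\{n+1\}$. Then $Q,R$ interlace and $\hat V-\hat U=\mathbf 1_Q-\mathbf 1_R$. As $q$ ranges over $Q$ and $p$ over $R$, the vectors $\hat U+e_q-e_p$ are exactly the $\hat S$ with $S\in N(U)$. Likewise, the vectors $\hat V-e_q+e_p$ are the $\hat S$ with $S\in N(V)$.

Suppose that $Y\ne V$ is not weakly $r$-separated from $U$. Lemma 5 applies to $z=\hat Y-\hat U$ and shows that $\hat Y-\hat S$ is bad for some $S\in N(U)$. So $Y$ is not weakly $r$-separated from $S$. For the second assertion, take $z=\hat Y-\hat V$ and exchange $Q$ and $R$. ∎

## 4. Sets of fixed size

Two sets $x,y$ of equal size are *$l$-intertwining* if $x-y$ has an alternation of length $2l$. Thus a fixed-weight family is non-$l$-intertwining exactly when it is $(l-1)$-good. A *cyclic run* of a set is a maximal cyclic interval contained in it.

**Corollary 6.** *Let $a,b\ge1$, $n=a+b$ and $l\ge2$.*

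1. *The maximum size of a non-$l$-intertwining family of $a$-element subsets of $[n]$ is $\sum_{t=0}^{l-1}\binom at\binom bt$.*
2. *If every member must have at least $l$ cyclic runs, the maximum is $\binom{a-1}{l-1}\binom{b-1}{l-1}$. The same holds if every member must have exactly $l$ cyclic runs.*

For $l=2$, part 1 is the bound $ab+1$ of [LZ]. For general $l$, an upper bound in terms of the levels of a zonotopal tiling is implicit in [DKK, Section 4]. Part 2 is the formula conjectured in [MW, Section 3].

*Proof.* Let $E$ be the set of words with $a$ ones, $b$ zeros and fewer than $l$ occurrences of $10$ as adjacent letters. A word with exactly $t$ occurrences is specified by choosing which $t$ of its ones and which $t$ of its zeros take part in them. Hence $|E|=\sum_{t=0}^{l-1}\binom at\binom bt$.

If two words are $l$-intertwining, one of them contains the subsequence $(10)^l$ and so is not in $E$. Thus $E$ is non-$l$-intertwining, and Lemma 3 gives part 1.

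Let $E_0\subseteq E$ consist of all $a$-element sets with fewer than $l$ cyclic runs. Both members of an $l$-intertwining pair have at least $l$ cyclic runs, so $E_0$ can be added to any non-$l$-intertwining family. By part 1, such a family disjoint from $E_0$ has at most $|E|-|E_0|$ members, and $E\setminus E_0$ attains this bound.

The words in $E\setminus E_0$ are those that begin with $0$, end with $1$, and have exactly $l$ runs of each letter. Each has exactly $l$ cyclic runs. Choosing the run lengths shows that there are $\binom{a-1}{l-1}\binom{b-1}{l-1}$ of them. ∎

## References

- **[DKK]** V. I. Danilov, A. V. Karzanov and G. A. Koshevoy, *The weak separation in higher dimensions*, arXiv:1904.09798.
- **[GP]** P. Galashin and A. Postnikov, *Purity and separation for oriented matroids*, arXiv:1708.01329.
- **[LZ]** B. Leclerc and A. Zelevinsky, *Quasicommuting families of quantum Plücker coordinates*, Amer. Math. Soc. Transl. Ser. 2, **181** (1998), 85–108.
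- **[MW]** J. McMahon and N. J. Williams, *The combinatorics of tensor products of higher Auslander algebras of type A*, arXiv:2001.06662.
- **[OPS]** S. Oh, A. Postnikov and D. E. Speyer, *Weak separation and plabic graphs*, arXiv:1109.4434.
- **[Y]** H. Yoo, *On the purity of maximal weakly separated set families*, arXiv:1111.6404.
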